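# A short Clifford algebra proof of the Cardinali–Pasini theorem on orthogonal Weyl modules in characteristic 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V_k$ be the Weyl module of highest weight $\varepsilon_1+\dots+\varepsilon_k$ for $\mathrm{SO}(2n+1,\mathbb F)$, where $\mathbb F$ is any field of characteristic 2. Cardinali and Pasini proved that the nucleus submodule of $V_k$ is isomorphic to $V_{k-1}$, compatibly with the map to the Grassmann module. We give a short proof by realizing all the $V_k$ inside the Clifford algebra. There the isomorphism is multiplication by the nucleus vector $z$, and it is injective because $z^2=1$. The same model also proves the two uniqueness conjectures of Cardinali and Pasini.

## 1. Introduction

Let $\mathbb F$ be any field of characteristic 2. Let $V$ have basis $e_1,\dots,e_n,f_1,\dots,f_n,z$ and quadratic form
$$\eta\Big(\sum x_ie_i+\sum y_if_i+tz\Big)=\sum x_iy_i+t^2 .$$
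The polar form $b$ of $\eta$ has radical $\mathbb Fz$, the *nucleus*. Put $\overline V=V/\mathbb Fz$, and write $\bar v$ for the image of $v$ in $\overline V$. An isometry of $V$ fixes $z$ and is symplectic on $\overline V$, so it has determinant 1. Thus $G=\mathrm{SO}(2n+1,\mathbb F)$ is the group of all isometries of $V$.

A *$k$-frame* is an ordered basis $(v_1,\dots,v_k)$ of a totally singular subspace. For $0\le k\le n$, the *Grassmann module* $W_k\subseteq\bigwedge^kV$ is spanned by the vectors $v_1\wedge\dots\wedge v_k$, taken over all $k$-frames. In particular $W_0=\mathbb F$.

Let $V_k$ be the Weyl module of highest weight $\lambda_k^\circ=\varepsilon_1+\dots+\varepsilon_k$, with highest weight vector $v^+$. In terms of fundamental weights, $V_k=V(\lambda_k)$ for $0<k<n$ and $V_n=V(2\lambda_n)$, while $V_0=\mathbb F$. Let
$$\varphi_k:V_k\to \textstyle\bigwedge^kV,\qquad v^+\mapsto e_1\wedge\dots\wedge e_k,$$
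be the canonical homomorphism. For $1\le k\le n$ put
$$K_k=\ker\varphi_k,\qquad \mathcal N_k=\varphi_k^{-1}(W_{k-1}\wedge z).$$
The module $\mathcal N_k$, which contains $K_k$, is the *nucleus submodule*. The following is the main theorem of [2], stated there as Theorem 1.4.

**Theorem 1 (Cardinali–Pasini).** *For $1\le k\le n$ there is an isomorphism of $G$-modules $\mathcal N_k\to V_{k-1}$. For $k>1$ it can be chosen to map $K_k$ onto $\mathcal N_{k-1}$.*

### Previous work

The only earlier proof I know is the original one in [2]. It rests on three ingredients:

- the dimensions of $W_k$ and $\mathcal N_k$, computed by the same authors in [1];
- the identification of the symplectic Grassmann modules with Weyl modules of type $C_n$ (see Premet and Suprunenko [9]);
- calculations with Chevalley bases, which compare modulo 2 the actions of monomials in the integral enveloping algebras of types $B_n$ and $C_n$.

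Cardinali, Giuzzi and Pasini [3] later reproved and generalized the formula for $\dim W_k$.

Theorem 1 gives a chain of submodules $M_0\subset\dots\subset M_k=V_k$ with $M_i\cong V_i$. Conjectures 4.1 and 4.2 of [2] assert that this chain is unique, subject to conditions on $M_i/M_{i-2}$ and on $M_i/M_{i-1}$ respectively. The second conjecture concerns perfect fields and is verified in [2] for $k\le4$.

### What is new

Our proof of Theorem 1 assumes none of the three ingredients above. It uses three textbook facts (Section 2), one elementary induction and one dimension count. It treats all fields of characteristic 2 and all $k\le n$ alike.

The new step is to replace exterior products of frames by Clifford products. We show that the Clifford products of $k$-frames span a copy of the whole Weyl module $V_k$. In the exterior algebra, multiplication by $z$ has square zero. In the Clifford algebra it has square one, and it is the isomorphism of Theorem 1.

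The proof occupies Section 3. The dimension formulas that [2] takes from [1] come out as consequences. In Section 4, which is not needed for Theorem 1, we also prove both conjectures, with no condition on the quotients.

**Theorem 2.** *For $1\le k\le n$, $\mathcal N_k$ is the only $G$-submodule of $V_k$ isomorphic to $V_{k-1}$. Hence $V_k$ has exactly one chain of $G$-submodules $M_0\subset\dots\subset M_k=V_k$ with $M_i\cong V_i$ for all $i$.*

## 2. Three standard facts

**(F1) Witt's theorem** [6, Theorem 8.3]. An isometry between two subspaces of $V$ that meet $\mathbb Fz$ trivially extends to an isometry of $V$.

In particular, $G$ is transitive on $k$-frames. So for $k<n$, every $k$-frame is orthogonal to some *hyperbolic pair*, that is, a pair $e,f$ with $\eta(e)=\eta(f)=0$ and $b(e,f)=1$. Indeed, $(e_1,\dots,e_k)$ is orthogonal to $e_n,f_n$.

**(F2) Weyl modules** [8, II.2.13 and II.8.3]. Let $M$ be a rational module for the split algebraic group $\mathbf{SO}_{2n+1}$ over $\mathbb F$. Let $\mathbf B$ be the Borel subgroup stabilizing the flag $\langle e_1\rangle\subset\dots\subset\langle e_1,\dots,e_n\rangle$. If $m\in M$ spans a $\mathbf B$-stable line of weight $\lambda_k^\circ$, then there is a unique homomorphism $V_k\to M$ with $v^+\mapsto m$.

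Moreover, $V_k$ has the same dimension as the irreducible module of highest weight $\lambda_k^\circ$ in characteristic zero. That module is $\bigwedge^k\mathbb C^{2n+1}$ [7, Theorem 19.14], so $\dim V_k=\binom{2n+1}{k}$.

**(F3) The Clifford algebra** [4, Chapter II]. The algebra $\mathrm{Cl}(V)$ is generated by $V$ subject to $v^2=\eta(v)$. It is a rational $\mathbf{SO}_{2n+1}$-module, with the group acting by algebra automorphisms. Let $\mathrm{Cl}_{\le k}$ be the span of all products of at most $k$ vectors. The associated graded algebra of this filtration is $\bigwedge V$. In particular, there is an equivariant linear map
$$\sigma_k:\mathrm{Cl}_{\le k}\to\textstyle\bigwedge^kV,\qquad \sigma_k(v_1\cdots v_k)=v_1\wedge\dots\wedge v_k\quad\text{for all } v_1,\dots,v_k\in V.$$

## 3. Proof of Theorem 1

Let $P(n,k)\subseteq\bigwedge^k\overline V$ be the span of the vectors $\bar v_1\wedge\dots\wedge\bar v_k$, taken over all $k$-frames of $V$. Set $P(n,k)=0$ for $k<0$ or $k>n$. Put
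$$d(n,k)=\binom{2n+1}{k}-\binom{2n+1}{k-1}.$$
This is the coefficient of $t^k$ in $(1-t)(1+t)^{2n+1}$.

The following lemma is a version of the known dimension formula for symplectic Grassmann modules [5, 9]. We need only a lower bound, which we prove by the usual device of splitting off a hyperbolic plane.

**Lemma 3.** *For all $n\ge0$ and all integers $k$, we have $\dim P(n,k)\ge d(n,k)$.*

*Proof.* The claim is clear for $k\le0$. It is also clear for $k>n$, since then $d(n,k)\le0$. This covers $n=0$. Now let $1\le k\le n$ and use induction on $n$.

Let $V'=\langle e_1,\dots,e_{n-1},f_1,\dots,f_{n-1},z\rangle$, and form the spaces $P(n-1,j)$ from $V'$. Every element of $P(n,k)$ is uniquely of the form
$$w_0+w_1\wedge\bar e_n+w_2\wedge\bar f_n+w_3\wedge\bar e_n\wedge\bar f_n,\qquad w_i\in\textstyle\bigwedge (V'/\mathbb Fz).$$
Let $\pi$ be the linear map on $P(n,k)$ sending this element to $w_3$.

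A frame of $V'$ is a frame of $V$, and it remains one if we append $e_n$ or $f_n$. Hence
$$\ker\pi\ \supseteq\ P(n-1,k)\ \oplus\ \big(P(n-1,k-1)\wedge\bar e_n\big)\ \oplus\ \big(P(n-1,k-1)\wedge\bar f_n\big).$$

Next, $\operatorname{im}\pi\supseteq P(n-1,k-2)$. To see this, we may assume $k\ge2$. Let $(v_1,\dots,v_{k-2})$ be a frame of $V'$. Since $k-2<n-1$, it is orthogonal to a hyperbolic pair $e,f$ of $V'$, by (F1). The vectors $e+e_n$ and $f+f_n$ are singular, and $b(e+e_n,f+f_n)=1+1=0$. So
$$(v_1,\dots,v_{k-2},\,e+e_n,\,f+f_n)$$
is a $k$-frame, and $\pi$ sends its wedge product to $\bar v_1\wedge\dots\wedge\bar v_{k-2}$.

By rank–nullity and induction,
$$\dim P(n,k)\ge d(n-1,k)+2d(n-1,k-1)+d(n-1,k-2)=d(n,k).\qquad\square$$

For $0\le k\le n$ define the $G$-submodule
$$A_k=\operatorname{span}\{\,v_1v_2\cdots v_k : (v_1,\dots,v_k)\text{ is a $k$-frame}\,\}\subseteq\mathrm{Cl}(V).$$
Thus $A_0=\mathbb F$ and $\sigma_k(A_k)=W_k$. By (F1), $A_k$ is spanned by the $G$-orbit of $e_1\cdots e_k$. Let
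$$\tau_k:A_k\to P(n,k)$$
be $\sigma_k$ followed by the projection $\bigwedge^kV\to\bigwedge^k\overline V$. This map is surjective by the definition of $P(n,k)$.

**Proposition 4.**

(a) *For $0\le k\le n$ there is an isomorphism of $G$-modules $V_k\to A_k$ with $v^+\mapsto e_1\cdots e_k$.*

(b) *For $1\le k\le n$ we have $\ker\tau_k=A_{k-1}z$.*

*Proof.* Let $1\le k\le n$ and let $(v_1,\dots,v_{k-1})$ be a frame. Choose a hyperbolic pair $e,f$ orthogonal to it. Each of the three singular vectors
$$e,\qquad f,\qquad e+f+z$$
extends it to a $k$-frame, and their sum is $z$. Hence $v_1\cdots v_{k-1}z\in A_k$, and so $A_{k-1}z\subseteq A_k$. By (F3),
$$\sigma_k(az)=\sigma_{k-1}(a)\wedge z\qquad(a\in A_{k-1}).\tag{1}$$
It follows that $A_{k-1}z\subseteq\ker\tau_k$. Since $z^2=\eta(z)=1$, multiplication by $z$ is injective. Lemma 3 now gives
$$\dim A_k=\dim\ker\tau_k+\dim P(n,k)\ \ge\ \dim A_{k-1}+d(n,k).\tag{2}$$
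Summing these inequalities, starting from $\dim A_0=1$, we get $\dim A_k\ge\binom{2n+1}{k}$.

On the other hand, $e_1,\dots,e_k$ generate an exterior algebra inside $\mathrm{Cl}(V)$. So $\mathbf B$ acts on $e_1\cdots e_k$ through its determinant on $\langle e_1,\dots,e_k\rangle$, which is the character $\lambda_k^\circ$. By (F2) there is a homomorphism $V_k\to\mathrm{Cl}(V)$ with $v^+\mapsto e_1\cdots e_k$. Its image contains the $G$-orbit of $e_1\cdots e_k$, and hence contains $A_k$. Since
$$\dim V_k=\binom{2n+1}{k}\le\dim A_k,$$
it is an isomorphism onto $A_k$. This proves (a), the case $k=0$ being trivial.

By (a), equality holds in (2). This forces $\dim\ker\tau_k=\dim A_{k-1}=\dim A_{k-1}z$, which proves (b). $\square$

**Proof of Theorem 1.** Identify each $V_k$ with $A_k$ by Proposition 4(a). Then $\varphi_k$ is the restriction of $\sigma_k$, because both are $G$-maps and they agree on the generator $e_1\cdots e_k$.

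By (1), $A_{k-1}z\subseteq\mathcal N_k$. Since $W_{k-1}\wedge z$ maps to zero in $\bigwedge^k\overline V$, we also have $\mathcal N_k\subseteq\ker\tau_k$. Proposition 4(b) therefore gives
$$\mathcal N_k=\ker\tau_k=A_{k-1}z.\tag{3}$$
As $G$ fixes $z$ and $z^2=1$, multiplication by $z$ is a $G$-isomorphism $\mathcal N_k\to A_{k-1}=V_{k-1}$.

Now let $k>1$. An element $w\in\bigwedge V$ satisfies $w\wedge z=0$ exactly when its image in $\bigwedge\overline V$ is zero: both conditions say that every basis monomial occurring in $w$ contains $z$. Hence for $a\in A_{k-1}$, equations (1) and (3) give
$$az\in K_k\iff\sigma_{k-1}(a)\wedge z=0\iff\tau_{k-1}(a)=0\iff a\in\mathcal N_{k-1}.$$
Since $K_k\subseteq\mathcal N_k=A_{k-1}z$, multiplication by $z$ maps $K_k$ onto $\mathcal N_{k-1}$. $\square$

## 4. The chain of submodules and its uniqueness

We keep the identification $V_k=A_k$ and put $A_{-1}=0$. For $k\ge2$ we have shown that $K_k=\mathcal N_{k-1}z=A_{k-2}$. Also $K_1=0$, since $\sigma_1$ is the identity on $V$. This recovers the formulas of [1]:
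$$\dim\mathcal N_k=\binom{2n+1}{k-1},\qquad \dim W_k=\binom{2n+1}{k}-\binom{2n+1}{k-2}.$$
The chain of [2] is given explicitly by $M_i=A_iz^{k-i}$. It satisfies $M_i\cong V_i$ for $0\le i\le k$, and
$$M_i/M_{i-2}\cong W_i,\qquad M_i/M_{i-1}\cong P(n,i)\qquad(1\le i\le k).$$
If $\mathbb F$ is perfect, each $\bar v$ has the singular lift $v+\sqrt{\eta(v)}\,z$. Every basis of a totally isotropic subspace of $\overline V$ then lifts to a frame, so $P(n,i)$ is the symplectic Grassmann module.

**Proof of Theorem 2.** Put $m=k-1$, so that $0\le m<n$. We claim that every $G$-homomorphism
$$\theta:A_m\to\textstyle\bigwedge^{m+1}\overline V$$
is zero. Granting this, $\tau_k$ vanishes on any submodule of $V_k$ isomorphic to $V_{k-1}$. Such a submodule lies in $\mathcal N_k$ by (3), and equals $\mathcal N_k$ by dimension. Uniqueness of the chain follows by applying this to $M_k,M_{k-1},\dots,M_1$ in turn.

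To prove the claim, we use an element of the group algebra $\mathbb FG$ that detects the parity of the degree. Let $s_i\in G$ be the element of order 3 given by
$$e_i\mapsto f_i\mapsto e_i+f_i+z\mapsto e_i$$
and fixing all the other basis vectors. Put $h_i=s_i+s_i^2\in\mathbb FG$ and $h=h_1+\dots+h_n$. Then
$$h_ie_i=e_i+z,\qquad h_if_i=f_i+z,$$
and in any $G$-module $h_i$ kills the vectors fixed by $s_i$.

Consider a basis monomial of $\bigwedge\overline V$. If it contains exactly one of $\bar e_i,\bar f_i$, then $h_i$ fixes it. If it contains both or neither, then $s_i$ fixes it and $h_i$ kills it. The number of indices $i$ of the first kind is congruent modulo 2 to the degree of the monomial. So $h$ acts on $\bigwedge^{m+1}\overline V$ as the scalar $m+1$.

Now let
$$y=(e_1+z)(e_2+z)\cdots(e_m+z).$$
The element $z$ is central in $\mathrm{Cl}(V)$, because $zv+vz=b(z,v)=0$ for $v\in V$. Expanding the product and using $A_jz^{m-j}\subseteq A_m$, we see that $y\in A_m$.

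For $i\le m$, the element $s_i$ moves only the $i$th factor of $y$, and $h_i(e_i+z)=e_i+z$. So $h_iy=y$. For $i>m$, the element $s_i$ fixes $y$, so $h_iy=0$. Thus $hy=my$, and
$$m\,\theta(y)=\theta(hy)=h\,\theta(y)=(m+1)\,\theta(y).$$
Hence $\theta(y)=0$.

It remains to show that $y$ generates $A_m$. For $1\le j\le m$, use (F1) to choose $g_j,t_j\in G$ as follows:

- $g_j$ sends $e_j$ to $e_j+e_n$ and fixes the other $e_i$;
- $t_j$ interchanges $e_j$ and $e_n$ and fixes the other $e_i$.

Put $y_j=e_1\cdots e_j\,(e_{j+1}+z)\cdots(e_m+z)$, so that $y_0=y$. Applying $g_j-1$ to $y_{j-1}$ replaces the factor $e_j+z$ by $e_n$. Since $m<n$, applying $t_j$ then replaces this factor by $e_j$ and leaves the others unchanged. Thus
$$y_j=t_j(g_j-1)\,y_{j-1}.$$
So $\mathbb FG\,y$ contains $y_m=e_1\cdots e_m$, which generates $A_m$. Therefore $\theta=0$. $\square$
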